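# Indefinite p-Laplace equations: two positive solutions up to the maximal parameter and the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta_pu=\lambda u^{p-1}+fu^{\gamma-1}$ with a sign-changing weight $f$. We obtain two ordered positive solutions for every $\lambda$ between the first eigenvalue and the maximal existence parameter, with no assumption on the boundary or on the zero set of $f$. The critical exponent $\gamma=p^*$ is included for every $1<p<N$, provided $f$ is flat of order $\min\{p,(N-p)/p\}$ at a maximum point. A uniqueness theorem shows that this flatness condition is sharp for all $p$ and $N$.

## 1. Results

Let $\Omega\subset\mathbb R^N$ be any bounded domain, $1<p<\gamma$, $W=W_0^{1,p}(\Omega)$ and $\|u\|=\|\nabla u\|_p$. Consider
$$-\Delta_pu=\lambda|u|^{p-2}u+f|u|^{\gamma-2}u=:g(x,u),\qquad u\in W.\tag{$P_\lambda$}$$
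Its solutions are the critical points of
$$\Phi_\lambda=\tfrac1pH_\lambda-\tfrac1\gamma F,\qquad H_\lambda(u)=\|u\|^p-\lambda\|u\|_p^p,\qquad F(u)=\int f|u|^\gamma .$$
Let $(\lambda_1,\phi_1)$ be the first Dirichlet eigenpair of $-\Delta_p$, with $\phi_1>0$. We always assume that **$f>0$ a.e. in some ball, $F(\phi_1)<0$,** and that one of the following holds.

* **(S)** $\gamma<p^*$ and $f\in L^d(\Omega)$, where $d\ge p^*/(p^*-\gamma)$ if $p<N$, and $d>1$ if $p\ge N$.
* **(C)** $p<N$, $\gamma=p^*=Np/(N-p)$ and $f\in L^\infty(\Omega)$.

With infima over $v\in W\setminus\{0\}$ and $\inf\emptyset=\infty$, put
$$\lambda^*=\inf_{F(v)\ge0}\frac{\|v\|^p}{\|v\|_p^p},\qquad \lambda_0=\inf_{fv=0\text{ a.e.}}\frac{\|v\|^p}{\|v\|_p^p},$$
$$\Lambda=\sup\{\lambda:(P_\lambda)\text{ has a positive solution}\}.$$

### Previous results

For $p=2$, the global theory goes back to Ouyang [O] and Alama–Tarantello [AT]. The latter also treat the critical exponent under a flatness assumption.

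For general $p$, Il'yasov and Silva [IS] assume (S), a $C^1$ boundary, and a spectral condition $(f_1)$ on the zero set of $f$. They obtain two positive solutions of negative energy for $\lambda$ in some right neighbourhood of $\lambda^*$.

The strongest global result I know is due to Cuesta and Pardo [CP, Theorem 1.1]. They obtain two ordered positive solutions for all $\lambda\in(\lambda_1,\Lambda)$, and a solution at $\Lambda$ if $\Lambda<\lambda_1(\operatorname{int}\{f=0\})$. They allow nonlinearities other than powers, but of growth $o(u^{p^*-1})$. They assume $p<N$, $\partial\Omega\in C^{1,\alpha}$, $f\in C(\overline\Omega)$, a $C^1$ boundary for $\operatorname{int}\{f=0\}$, and the thick zero set condition $\overline{\{f>0\}}\cap\overline{\{f<0\}}=\emptyset$. This last condition excludes every weight that crosses zero transversally.

For $\gamma=p^*$ and $p\ne2$, the multiplicity results I know concern $\lambda$ close to $\lambda_1$; see [BD], and [DH] for $\mathbb R^N$.

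### New results

In case (C), set $\sigma=\min\{p,(N-p)/p\}$ and consider the condition

* **(F)** For some $x_0\in\Omega$, $\ f(x)=\|f^+\|_\infty+o(|x-x_0|^\sigma)$ as $x\to x_0$.

**Theorem 1.** Assume (S) or (C).

(a) We have $\lambda_1<\lambda^*<\Lambda\le\lambda_0$ and $\Lambda<\infty$.

(b) For every $\lambda\in(\lambda_1,\Lambda)$ there is a positive solution $u_\lambda$ which is a local minimizer of $\Phi_\lambda$ in $W$, with $\Phi_\lambda(u_\lambda)<0$. Given $\Lambda'<\Lambda$, these solutions can be chosen so that $\lambda\mapsto\Phi_\lambda(u_\lambda)$ is continuous and strictly decreasing on $(\lambda_1,\Lambda')$.

(c) In case (C), assume also (F). For every $\lambda\in(\lambda_1,\Lambda)$ there is a second positive solution $v_\lambda\ge u_\lambda$, with $\Phi_\lambda(v_\lambda)\ne\Phi_\lambda(u_\lambda)$. In case (S), $\Phi_\lambda(v_\lambda)>\Phi_\lambda(u_\lambda)$. In both cases, $\Phi_\lambda(v_\lambda)<0$ if $\lambda>\lambda^*$.

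(d) $(P_\Lambda)$ has a positive solution if and only if $\Lambda<\lambda_0$. In particular, it has one if $f\neq0$ a.e.

If $p<2$ or $N<3p$, then $\sigma<2$, so (F) holds for every $C^2$ weight that attains its maximum inside $\Omega$. The next theorem shows that $o$ cannot be replaced by $O$ in (F), for any $p$ and $N$.

**Theorem 2.** Let $1<p<N$, $\gamma=p^*$, let $\Omega$ be the unit ball, and let $f=\varepsilon-|x|^\sigma$. Fix $\lambda>\lambda_1$. For all sufficiently small $\varepsilon>0$, the standing assumptions hold, $\lambda<\Lambda$, and $(P_\lambda)$ has exactly one positive solution.

Thus the two negative-energy solutions of [IS] exist on the whole interval $(\lambda^*,\Lambda)$, and $(f_1)$ is unnecessary. For power nonlinearities, all the additional hypotheses of [CP] listed above are removed, and the critical exponent is reached under a sharp condition.

There are two main tools. The first is an energy barrier (Section 4) that needs no strong comparison principle and no boundary regularity. The second is a bubble estimate (Lemma 6) valid for all $1<p<N$. The classical estimate of this kind, for concave–convex problems [GP], requires restrictions on the exponents.

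## 2. Preliminaries

Write $k=\gamma-p$, $q=\gamma-1$, $p'=p/(p-1)$ and $G(x,t)=\int_0^tg(x,s)\,ds$. The symbols $\wedge,\vee$ denote minimum and maximum. By the Hölder and Sobolev inequalities,
$$\int(1+|f|)|v|^r\le C\|v\|^r\qquad(1\le r\le\gamma).\tag{2.1}$$
Since $\Phi_\lambda$ is local,
$$\Phi_\lambda(u)+\Phi_\lambda(v)=\Phi_\lambda(u\wedge v)+\Phi_\lambda(u\vee v).\tag{2.2}$$
Put $D(a,\xi)=\frac1p|a+\xi|^p-\frac1p|a|^p-|a|^{p-2}a\cdot\xi$. We use the elementary estimates
$$D(a,\xi)\asymp(|a|+|\xi|)^{p-2}|\xi|^2,\qquad |\xi|^p\le\epsilon|a|^p+C_\epsilon D(a,\xi)\quad(\epsilon>0).\tag{2.3}$$

We also use the simplicity of $\lambda_1$ [L] and the following standard facts.

*Regularity.* Every nonzero solution $u\ge0$ is bounded, continuous and positive in $\Omega$. Indeed, for $p<N$ the potential $\lambda+fu^k$ lies in $L^{N/p}$, so $u\in L^s$ for all finite $s$ [GV]. In all cases the potential therefore lies in $L^s$ for some $s>\max\{1,N/p\}$, and Moser iteration and the Harnack inequality apply [S]. If $f$ is bounded, then $u\in C^1(\Omega)$ [To].

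*Picone's inequality* [AH]. If $u$ is a positive solution of $(P_\lambda)$ and $0\le v\in W$, then
$$H_\lambda(v)\ge\int fu^kv^p,\tag{2.4}$$
with equality only if $v$ is a multiple of $u$.

In case (C), let $S=\inf\|v\|^p/\|v\|_\gamma^p$ be the Sobolev constant and set
$$E_*=\tfrac1NS^{N/p}\|f^+\|_\infty^{-(N-p)/p}.$$

**Lemma 3.** Let $\mu_n\to\lambda\in(0,\lambda_0)$.

(i) No sequence with $\|u_n\|\to\infty$ satisfies both $H_{\mu_n}(u_n)\le o(\|u_n\|^p)$ and $\|\Phi'_{\mu_n}(u_n)\|=o(\|u_n\|^q)$.

(ii) Suppose $\Phi_{\mu_n}(u_n)\le C$ and $\Phi_{\mu_n}'(u_n)\to0$. Then a subsequence converges weakly to a solution $u$ of $(P_\lambda)$. Either the convergence is strong, or (C) holds and $\lim\Phi_{\mu_n}(u_n)\ge\Phi_\lambda(u)+E_*$.

*Proof.* (i) Otherwise, along a subsequence, $v_n=u_n/\|u_n\|\rightharpoonup v$ with $\|v\|^p\le1\le\lambda\|v\|_p^p$. Dividing $\Phi'_{\mu_n}(u_n)$ by $\|u_n\|^q$ gives $F'(v_n)\to0$, so $fv=0$. Hence $\lambda_0\le\lambda$, a contradiction.

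(ii) We have $\frac kpH_\mu(u)=\gamma\Phi_\mu(u)-\langle\Phi'_\mu(u),u\rangle$, so $(u_n)$ is bounded by (i). In case (S), the embedding $W\subset L^\gamma(|f|dx)$ is compact, and testing with $u_n-u$ gives strong convergence.

In case (C), $\nabla u_n\to\nabla u$ a.e. along a subsequence [BM], so $u$ is a solution. For $z_n=u_n-u$, the Brezis–Lieb lemma gives
$$\|z_n\|^p=F(z_n)+o(1),\qquad\Phi_{\mu_n}(u_n)=\Phi_\lambda(u)+\tfrac1N\|z_n\|^p+o(1).$$
By the Sobolev inequality, a subsequential limit of $\|z_n\|^p$ is either $0$ or at least $NE_*$. ∎

## 3. The thresholds

**Lemma 4.** Theorem 1(a) holds, and $(P_\lambda)$ has no positive solution for $\lambda\ge\lambda_0$.

*Proof.* **Upper bounds.** Applying (2.4) to a function supported in a ball where $f>0$ gives $\Lambda<\infty$. If $\lambda_0<\infty$, it is attained by some $v_0\ge0$. This function vanishes on that ball, so it is not a multiple of a positive solution. Hence (2.4) gives $\lambda<\lambda_0$ whenever a positive solution exists.

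**Proof that $\lambda_1<\lambda^*<\lambda_0$.** If $\lambda^*=\lambda_1$, a normalized minimizing sequence for $\lambda^*$ has a subsequence converging strongly to a nonzero multiple of $\phi_1$. This contradicts $F(\phi_1)<0$.

Clearly $\lambda^*<\infty$ and $\lambda^*\le\lambda_0$. Suppose $\lambda^*=\lambda_0$. If $F(\psi)>0$, then $F(v_0+t\psi)=|t|^\gamma F(\psi)\ge0$ for all real $t$, and so
$$H_{\lambda_0}(v_0+t\psi)\ge0=H_{\lambda_0}(v_0).$$
Thus the linear functional $H'_{\lambda_0}(v_0)$ vanishes on the nonempty open set $\{F>0\}$, and hence identically. So $v_0$ is a nonnegative eigenfunction. It is therefore positive, a contradiction.

**Proof that $\Lambda>\lambda^*$.** Let $O=\{H_{\lambda^*}<0\}$, so that $F\le0$ on $\overline O$. By Lemma 3(i) there is $\epsilon>0$ such that $\|\Phi'_{\lambda^*}(u)\|\ge2\epsilon\|u\|^q$ for all $u\in\overline O$ of large norm. Since $q>p-1$, there is $R$ such that
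$$\|\Phi_\lambda'(u)\|\ge\epsilon\|u\|^q+1\qquad(u\in\overline O,\ \|u\|\ge R,\ \lambda^*\le\lambda\le\lambda^*+1).\tag{3.1}$$
The $C^1$ functional $\Psi(u)=\Phi_\lambda(u)+\frac\epsilon\gamma((\|u\|-R)^+)^\gamma$ is bounded below on $\overline O$. Testing with a small multiple of $\phi_1$ gives $\inf_O\Psi\le-a<0$, with $a$ independent of $\lambda\ge\lambda^*$. On $\partial O$,
$$\Psi(u)\ge-C(\lambda-\lambda^*)\|u\|^p+\tfrac\epsilon\gamma((\|u\|-R)^+)^\gamma\ge-a/2,$$
provided $\lambda\in(\lambda^*,\lambda_0)$ is close enough to $\lambda^*$.

Apply Ekeland's principle on $\overline O$ to a nonnegative minimizing sequence. It gives a minimizing sequence $u_n\in O$ with $\Psi'(u_n)\to0$ and $u_n^-\to0$ in $L^p$. By (3.1), $\|u_n\|<R$ for large $n$, so $\Phi_\lambda'(u_n)\to0$. Lemma 3(ii) yields a solution $u\ge0$ with $\Phi_\lambda(u)\le-a$. This solution is positive. ∎

## 4. The energy barrier

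**Proposition 5.** Let $U$ be a positive solution of $(P_\mu)$, let $0<\lambda<\mu$, and write $\Phi=\Phi_\lambda$. There are $V\in W$ with $0<V\le U$, and $\delta,\rho,\beta>0$, such that for $0\le z\in W$:

(i) $\Phi(V+z)\ge\Phi(V)+\delta\int V^{p-1}z$ if $V+z\le U$ or $\|z\|\le\rho$;

(ii) $\Phi(V+z)\ge\Phi(V)+\beta$ if $\|z\|=\rho$.

*Proof.* **Step 1: a family of strict supersolutions.** We compose $U$ with concave functions, an idea from [BCMR]. Let $\kappa=k/(p-1)$ and
$$V_s=\big(U^{-\kappa}+(1-s)\alpha\big)^{-1/\kappa}\quad(0\le s\le1),\qquad V=V_0,$$
where $\alpha>0$ is small. Then $V_s\in W$ and $V_1=U$. Since $U$ is bounded and $\partial_sV_s=\frac\alpha\kappa V_s^{1+\kappa}$,
$$cU\le V_s\le U,\qquad c(t-s)U^{1+\kappa}\le V_t-V_s\le C(t-s)U\quad(s<t).\tag{4.1}$$
Moreover,
$$|\nabla V_s|^{p-2}\nabla V_s=(V_s/U)^q|\nabla U|^{p-2}\nabla U,$$
and $(V_s/U)^q$ is a nonincreasing function of $U$. Testing $(P_\mu)$ with $(V_s/U)^q\psi$, where $0\le\psi\in C_c^\infty(\Omega)$, therefore gives
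$$-\Delta_pV_s\ge\mu(V_s/U)^kV_s^{p-1}+fV_s^q.$$
Fix $\alpha$ and $\delta$ so small that $\mu(V_s/U)^k\ge\lambda+2\delta$. Taylor expansion, with the scalar form of (2.3) for the exponents $p$ and $\gamma$, gives for $0\le w\in W$
$$\begin{aligned}\Phi(V_s+w)-\Phi(V_s)\ge{}&\int D(\nabla V_s,\nabla w)+2\delta\int V^{p-1}w\\&-C\int\big(1+|f|(V_s+w)^k\big)(V_s+w)^{p-2}w^2.\end{aligned}\tag{4.2}$$

**Step 2: slicing.** Let $u=V+z$ with $z\ge0$. We claim that
$$\Phi(u\wedge V_s)-\Phi(V)\ge2\delta\int V^{p-1}(u\wedge V_s-V)\qquad(0\le s\le1).\tag{4.3}$$
Put $s_i=is/n$ and $w_i=u\wedge V_{s_{i+1}}-u\wedge V_{s_i}$. Then $0\le w_i\le CU/n$. By (2.2), (4.1) and (4.2),
$$\Phi(u\wedge V_{s_{i+1}})-\Phi(u\wedge V_{s_i})=\Phi(V_{s_i}+w_i)-\Phi(V_{s_i})\ge2\delta\int V^{p-1}w_i-\frac C{n^2}.$$
Summing and letting $n\to\infty$ proves (4.3). With $s=1$, this proves (i) when $u\le U$.

**Step 3: small $z$.** Let $\|z\|\le\rho$ and $z_s=(u-V_s)^+$. By (2.2) and (4.3), statement (i) follows if, for some $s\in[\frac12,1]$,
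$$\Phi(V_s+z_s)-\Phi(V_s)\ge\delta\int V^{p-1}z_s.\tag{4.4}$$
Let $\omega$ denote quantities that tend to $0$ as $\rho\to0$, uniformly in $z$. Put $A=\{u>V_{1/2}\}$ and $h=1+|f|u^k$. Since $A\subset\{z>cU^{1+\kappa}\}$ and $U>0$, we have $|A|\le\omega$. Also $h\le C(1+|f|)+C|f|z^k$. Hölder's inequality and (2.1) give
$$\int_Ah|\zeta|^p\le C\Big[\Big(\int_A(1+|f|)\Big)^{k/\gamma}+\rho^k\Big]\|\zeta\|^p\le\omega\|\zeta\|^p\qquad(\zeta\in W).\tag{4.5}$$

*Case $p\le2$.* We take $s=1$. Put
$$w=z_1,\quad\theta=\frac w{U+w},\quad J=\int D(\nabla U,\nabla w),\quad E=\int hu^{p-2}w^2.$$
For $0\le\theta\le1$, (2.3) implies
$$2\theta|a|^{p-1}|\xi|\le\tfrac12\theta^2|a|^p+CD(a,\xi),\qquad\theta^{2-p}|\xi|^p\le\theta^2|a|^p+CD(a,\xi).$$
For the first inequality, distinguish whether $|\xi|\le|a|$. For the second, distinguish whether $|\xi|\le\theta|a|$.

Test $(P_\mu)$ with $\theta w$, whose gradient is $(2\theta-\theta^2)\nabla w-\theta^2\nabla U$. This gives
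$$\int\theta^2|\nabla U|^p\le2\int\theta|\nabla U|^{p-1}|\nabla w|+E,$$
and hence $\int\theta^2|\nabla U|^p\le C(J+E)$. The function $\zeta=\theta^{2/p-1}w\in W$ satisfies
$$\zeta^p=u^{p-2}w^2,\qquad|\nabla\zeta|^p\le C\big(\theta^{2-p}|\nabla w|^p+\theta^2|\nabla U|^p\big).$$
By (4.5), $E\le\omega\|\zeta\|^p\le\omega(J+E)$. Thus $E\le\omega J$, and (4.2) gives (4.4) for small $\rho$.

*Case $p>2$.* Suppose (4.4) fails for every $s\in[\frac12,1]$. For any $\epsilon>0$,
$$hu^{p-2}z_s^2\le\epsilon V^{p-1}z_s+C_\epsilon hz_s^p+C|f|U^{\gamma-2}z_s^2.$$
Since $D(a,\xi)\ge c|\xi|^p$, estimates (4.2) and (4.5) give, for small $\rho$,
$$\|z_s\|^p\le C\int|f|U^{\gamma-2}z_s^2\qquad(\tfrac12\le s\le1).$$
If $s<t$, then $z_s\ge c(t-s)U^{1+\kappa}$ on $\{z_t>0\}$. Hence, by (2.1),
$$\|z_t\|^p\le C(t-s)^{2-r}\|z_s\|^r,\qquad r=2+\frac{\gamma-2}{1+\kappa}=p+\frac kq\in(p,\gamma).$$
For $s_j=1-2^{-j-1}$ and $a_j=\|z_{s_j}\|$, we obtain $a_{j+1}\le C2^{j\gamma}a_j^{r/p}$. Also
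$$a_0\le\rho+\|\nabla(V_{1/2}-V)\|_{L^p(A)}\le\omega.$$
For small $\rho$, De Giorgi's iteration lemma gives $a_j\to0$. Thus $z_1=0$, so (4.4) holds at $s=1$. This contradiction completes the proof of (i).

**Step 4: proof of (ii).** Suppose $z_n\ge0$, $\|z_n\|=\rho$ and $\Phi(V+z_n)\to\Phi(V)$. By (i), along a subsequence $z_n\to0$ weakly and a.e. The Brezis–Lieb lemma gives
$$J_n:=\int D(\nabla V,\nabla z_n)=\tfrac1\gamma F(z_n)+o(1).$$
Let $y_n=(z_n-1)^+$. By dominated convergence and (2.1), $F(z_n)\le C\rho^k\|y_n\|^p+o(1)$. Since $|\{z_n>1\}|\to0$, (2.3) gives $\|y_n\|^p\le CJ_n+o(1)$. These constants do not depend on $\rho$. If $\rho$ was fixed small enough, it follows that $J_n\to0$. Then (2.3) gives $\|z_n\|\to0$, a contradiction. ∎

## 5. Proof of Theorem 1

### Part (b)

Take a positive solution $U$ of $(P_\mu)$, with $\mu$ as close to $\Lambda$ as needed. For $\lambda\in(\lambda_1,\mu)$, let
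$$m=m(\lambda)=\min\{\Phi_\lambda(u):u\in W,\ 0\le u\le U\}.$$
By dominated convergence and weak lower semicontinuity, the minimum is attained at some $u_\lambda$. Testing with a small multiple of a function $0\le\psi\in C_c^\infty(\Omega)$ with $H_\lambda(\psi)<0$ gives $m<0$. As an infimum of affine functions, $m(\cdot)$ is concave and hence continuous. It is strictly decreasing because $u_\lambda\ne0$.

Write $\Phi=\Phi_\lambda$ and take $V$ from Proposition 5. By (2.2), every $u\ge0$ satisfies
$$\Phi(u)\ge m+\Phi\big(V+(u-V)^+\big)-\Phi(V).$$
Proposition 5 therefore shows that $u_\lambda\le V$ and that, for $u\ge0$,
$$\Phi(u)\ge m\ \text{ if }\|(u-V)^+\|\le\rho,\qquad\Phi(u)\ge m+\beta\ \text{ if }\|(u-V)^+\|=\rho.\tag{5.1}$$
The map $u\mapsto(|u|-V)^+$ is continuous on $W$ and vanishes at $u_\lambda$. Since $\Phi(u)=\Phi(|u|)$, the function $u_\lambda$ is a local minimizer in $W$. It is therefore a positive solution.

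### Part (d)

Necessity is contained in Lemma 4. Suppose $\Lambda<\lambda_0$, and let $\mu_n\uparrow\Lambda$. By Lemma 3(ii), a subsequence of $u_n=u_{\mu_n}$ converges weakly to a solution $u\ge0$ of $(P_\Lambda)$.

Solutions of negative energy satisfy $H_{\mu_n}(u_n)<0$. So if $u=0$, then $u_n\to0$ strongly, and (2.4) gives
$$(\lambda_1-\mu_n)\|\phi_1\|_p^p\ge\int fu_n^k\phi_1^p\to0.$$
This contradicts $\Lambda>\lambda_1$.

### The critical energy estimate

In case (C), put $b=(N-p)/p$. Then
$$N=b\gamma,\qquad N-bq=b,\qquad N-bp=p,\qquad\sigma=\min\{p,b\}.$$
Following [BN, Ta], we add a concentrating bubble to $u_\lambda$. We truncate the bubble at a fixed small height, so that its support shrinks. This makes the gradient interaction negligible for every $p$.

**Lemma 6.** Assume (C) and (F). There are $0\le w\in W$ and $T>0$ such that
$$\max_{0\le t\le T}\Phi(u_\lambda+tw)<m+E_*,\qquad\Phi(u_\lambda+Tw)<m.$$

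*Proof.* After translating, and multiplying the unknown by a constant, we may assume $x_0=0$ and $\|f^+\|_\infty=1$. Let $Y=c_{N,p}(1+|x|^{p'})^{-b}$ be the Aubin–Talenti function. On $\mathbb R^N$ it satisfies
$$-\Delta_pY=Y^q,\qquad\int|\nabla Y|^p=\int Y^\gamma=S^{N/p}.$$
Both $I=\int Y^q$ and $\int|x|^\sigma Y^\gamma$ are finite, the latter because $\sigma<N/(p-1)$.

Fix $T>1$ with $T^p/p<T^\gamma/\gamma$, and put
$$\tau=\frac{u_\lambda(0)}{2T},\qquad Y_\epsilon(x)=\epsilon^{-b}Y(x/\epsilon),\qquad w=(Y_\epsilon-\tau)^+.$$
The support of $w$ is a ball $B_R$ with $R\le C\epsilon^{1/p}$. In particular $R^N=O(\epsilon^{b+1})$. The following estimates, as $\epsilon\to0$, are uniform in $t\in[0,T]$.

The divergence theorem gives $|\nabla Y_\epsilon|^{p-1}\le C\epsilon^b|x|^{1-N}$. Since $\nabla u_\lambda$ is bounded near $0$,
$$\begin{aligned}\|u_\lambda+tw\|^p-\|u_\lambda\|^p&\le t^pS^{N/p}+C\int_{B_R}(|\nabla w|^{p-1}+1)\\&\le t^pS^{N/p}+C(\epsilon^bR+R^N)=t^pS^{N/p}+o(\epsilon^b).\end{aligned}$$
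Integration over $B_\epsilon$ gives
$$\|u_\lambda+tw\|_p^p-\|u_\lambda\|_p^p\ge t^p\|w\|_p^p\ge ct^p\epsilon^p.$$
On $B_R$ we have $f>0$. Convexity therefore gives
$$F(u_\lambda+tw)-F(u_\lambda)\ge t^\gamma\int fw^\gamma+\gamma t^q\int fu_\lambda w^q-CR^N.$$
By scaling and dominated convergence,
$$\int fu_\lambda w^q=(u_\lambda(0)I+o(1))\epsilon^b.$$
Condition (F) gives $\int(1-f)w^\gamma=o(\epsilon^\sigma)$. Since $w^\gamma\ge Y_\epsilon^\gamma-\gamma\tau Y_\epsilon^q$ on $\mathbb R^N$,
$$\int fw^\gamma\ge S^{N/p}-\gamma\tau I\epsilon^b-o(\epsilon^\sigma).$$
Combining these estimates and using $t\tau\le u_\lambda(0)/2$, we obtain
$$\Phi(u_\lambda+tw)\le m+S^{N/p}\Big(\frac{t^p}p-\frac{t^\gamma}\gamma\Big)-\tfrac12u_\lambda(0)It^q\epsilon^b-ct^p\epsilon^p+o(\epsilon^\sigma).$$
The bracket is negative at $T$, and it attains its maximum $1/N$ only at $t=1$. For $t\ge\frac12$, the two negative terms dominate $o(\epsilon^\sigma)$. Both claims follow for small $\epsilon$. ∎

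### Part (c)

Define
$$\widetilde\Phi(u)=\tfrac1p\|u\|^p-\int\big[G(x,u\vee u_\lambda)-g(x,u_\lambda)(u_\lambda-u)^+\big].$$
This functional is $C^1$, with $\widetilde\Phi'(u)=-\Delta_pu-g(x,u\vee u_\lambda)$. The equation for $u_\lambda$ gives
$$\widetilde\Phi(u)=\Phi(u\vee u_\lambda)+\int D\big(\nabla u_\lambda,-\nabla(u_\lambda-u)^+\big).$$
Since $u_\lambda\le V$, (5.1) holds for $\widetilde\Phi$ and all $u\in W$.

Let $c_\lambda$ be the infimum of $\max\widetilde\Phi$ over paths from $u_\lambda$ to $\{\widetilde\Phi<m\}$. Such paths exist: take $u_\lambda+t\psi$ with $\psi\ge0$ and $F(\psi)>0$. By (5.1), $c_\lambda\ge m+\beta$. In case (C), Lemma 6 gives $c_\lambda<m+E_*$.

The mountain pass theorem provides $u_n$ with $\widetilde\Phi(u_n)\to c_\lambda$ and $\widetilde\Phi'(u_n)\to0$. For $w_n=(u_\lambda-u_n)^+$, convexity gives
$$\int D(\nabla u_\lambda,-\nabla w_n)\le-\langle\widetilde\Phi'(u_n),w_n\rangle=o(1)\|w_n\|.$$
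By (2.3), $w_n\to0$ in $W$. Consequently
$$\widetilde\Phi'(u_n)-\Phi'(u_n)=g(x,u_\lambda-w_n)-g(x,u_\lambda)\to0\quad\text{in }W^*,$$
and likewise $\widetilde\Phi(u_n)-\Phi(u_n)\to0$.

Since $\lambda<\lambda_0$, Lemma 3(ii) gives a solution $v_\lambda\ge u_\lambda$. Either $\Phi(v_\lambda)=c_\lambda>m$, or (C) holds and $\Phi(v_\lambda)\le c_\lambda-E_*<m$. In both cases $\Phi(v_\lambda)\ne\Phi(u_\lambda)$ and $\Phi(v_\lambda)\le c_\lambda$.

It remains to show that $c_\lambda<0$ when $\lambda>\lambda^*$. Choose $\psi\ge0$ with $H_\lambda(\psi)<0\le F(\psi)$. As in [IS], use the path $\pi_t=((1-t)u_\lambda^p+t\psi^p)^{1/p}$. It is continuous in $W$ and satisfies
$$|\nabla\pi_t|^p\le(1-t)|\nabla u_\lambda|^p+t|\nabla\psi|^p$$
by [DS]. Hence $H_\lambda(\pi_t)<0$ on $[0,1]$.

For small $\epsilon>0$, join $u_\lambda$ to $\epsilon u_\lambda$ by a segment, follow $\epsilon\pi_t$, and then follow the ray through $\psi$ until $\Phi<m$. Along this path $\Phi<0$. Now replace each point $u$ of the path by $u\vee u_\lambda$. Since $0\le u\wedge u_\lambda\le U$,
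$$\widetilde\Phi(u\vee u_\lambda)=\Phi(u)+m-\Phi(u\wedge u_\lambda)\le\Phi(u).$$
The new path is admissible, so $c_\lambda<0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $f=\varepsilon-|x|^\sigma$ with $0<\varepsilon<2^{-\sigma}$. For $s\in\{p,q\}$ we have $\sigma s/(\gamma-s)<N$. Hölder's inequality therefore gives
$$\int_{B_\rho}|w|^s\le C\rho^{N-bs}\Big(\rho^{-\sigma}\int|x|^\sigma|w|^\gamma\Big)^{s/\gamma}\qquad(s=p,q),\tag{6.1}$$
where functions are extended by zero outside $\Omega$.

Clearly $F(\phi_1)<0$ for small $\varepsilon$. If $\|v\|=1$ and $F(v)\ge0$, then $\int|x|^\sigma|v|^\gamma\le C\varepsilon$. By (6.1), $\lambda^*\ge c\varepsilon^{-p/\gamma}$. Thus $\lambda<\Lambda$ for small $\varepsilon$, and Theorem 1(b) gives a positive solution. It remains to prove uniqueness.

We use the Díaz–Saá inequality [DS, L] in the following form. Let $u,v\in W^{1,p}(\Sigma)$ be bounded, continuous and positive, with $(u-v)^+\in W_0^{1,p}(\Sigma)$. Suppose $-\Delta_pu=a_1u^{p-1}$ and $-\Delta_pv=a_2v^{p-1}$, with $a_1,a_2$ bounded. Then, for $\eta=\log^+(u/v)$,
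$$J:=p\int_\Sigma u^pD(\nabla\log v,\nabla\eta)\le\int_\Sigma(a_1-a_2)(u^p-v^p)^+.\tag{6.2}$$
To obtain it, test the two equations with $((u+t)^p-(v+t)^p)^+$ divided by $(u+t)^{p-1}$ and $(v+t)^{p-1}$ respectively. Subtract, and let $t\downarrow0$ using Fatou's lemma.

### Step 1: every positive solution is radial and nonincreasing

We use moving planes [GNN]. Fix $\tau_0\in(0,\frac12)$. In this step, constants may depend on $u$ and $\tau_0$. For $\tau\in[\tau_0,1)$, put
$$\Sigma=\Omega\cap\{x_1>\tau\},\quad\Sigma'=\Sigma\cap B_{1/2},\quad x^\tau=(2\tau-x_1,x'),\quad v(x)=u(x^\tau).$$
Let $e(\tau)=\sup_{\Sigma'}\eta$, with $\sup\emptyset=0$. This is a continuous function of $\tau$. In (6.2),
$$a_1-a_2=f(x)(u^k-v^k)-(|x|^\sigma-|x^\tau|^\sigma)v^k,\qquad|x|^\sigma-|x^\tau|^\sigma\ge c(x_1-\tau).$$
Outside $\Sigma'$ we have $f\le0$, so the right-hand integrand in (6.2) is nonpositive there.

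On $\Sigma'$, the functions $u,v$ are bounded above and away from zero, and their gradients are bounded. With $\ell=\max\{p,2\}$, the integrand there is at most
$$C\eta^2\mathbf 1_{\{\eta\ge c(x_1-\tau)\}}\le Ce(\tau)^2\Big(\frac\eta{x_1-\tau}\Big)^\ell.$$
Since $\eta=0$ on $\{x_1=\tau\}$, the one-dimensional Hardy inequality and (2.3) give
$$J\le Ce(\tau)^2\int_{\Sigma'}|\nabla\eta|^\ell\le Ce(\tau)^2J.$$
So whenever $e(\tau)$ is below a fixed positive threshold, $J=0$ and $\eta\equiv0$ in $\Sigma$. Since $e(\tau)=0$ for $\tau\ge\frac12$, continuity gives $\eta\equiv0$ for all $\tau\ge\tau_0$. Both $\tau_0$ and the direction are arbitrary, which proves the claim.

### Step 2: a uniform bound

From now on, constants depend only on $N,p,\lambda$. We show that there is $K$ such that every positive solution satisfies $u\le K$ when $\varepsilon$ is small.

In the radial variable,
$$M(r):=r^{N-1}|u'|^{p-1}=\int_0^rs^{N-1}g(s,u)\,ds.$$
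For $0\le K<u(0)$, write $\{u>K\}=B_{r_K}$ and $w=(u-K)^+$. Consider the Pohozaev function of this superlevel set:
$$P(r)=r^N\Big(\frac{|u'|^p}{p'}+G(r,u)-G(r,K)\Big)-b(u-K)M.$$
Using $M'=r^{N-1}g$ and $N=b\gamma$, we compute
$$r^{1-N}P'=\lambda\Big[\frac Np(u^p-K^p)-b(u-K)u^{p-1}\Big]+bKf(u^q-K^q)-\frac\sigma\gamma r^\sigma(u^\gamma-K^\gamma).$$
Since $P(0)=0\le P(r_K)$ and $f\le\varepsilon$,
$$\int|x|^\sigma w^\gamma\le C\int_{\{u>K\}}(u^p+\varepsilon Ku^q).\tag{6.3}$$
Taking $K=0$ and using (6.1) with $\rho=1$ gives
$$\int u^p+\int u^q\le C.\tag{6.4}$$
In particular, $r_K^N\le CK^{-p}$.

Now let $K\ge1$ and $\varepsilon\le K^{-k}$, and suppose $u(0)>K$. The constants below do not depend on $K$. Define $\rho$ and $T$ by
$$\rho^b=\int_{\{u>K\}}(u^{p-1}+\varepsilon u^q),\qquad T=\rho^{-\sigma}\int|x|^\sigma w^\gamma.$$
By (6.4), $\rho\le C$. We have $M\le C\rho^b$ on $[0,r_K]$. Integrating $|u'|$ from $r$ to $r_K$ gives
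$$w^{p-1}\le C\rho^br^{p-N},\qquad\text{that is,}\qquad w\le Cr^{-b}(\rho/r)^{b/(p-1)}.$$
Since $q>p-1$, $\sigma\le p$ and $\sigma<bp'$, it follows that
$$\int w^{p-1}\le Cr_K^p\rho^b,\qquad\int_{|x|>\rho}w^q\le C\rho^b,\qquad\int_{|x|>\rho}w^p\le C\rho^\sigma.\tag{6.5}$$
On $\{u>K\}$ we have $u^p\le2^pw^p+2Ku^{p-1}$. Hence (6.3), (6.1) and (6.5) yield
$$T\rho^\sigma\le C\big(T^{p/\gamma}\rho^p+\rho^\sigma+K\rho^b\big).$$
Because $\sigma\le\min\{p,b\}$ and $\rho\le C$, this gives $T\le CK$. By (6.1) and (6.5) again, $\int w^q\le CK\rho^b$. The definition of $\rho$ now gives
$$\rho^b\le CK^{p-1}r_K^N+C(r_K^p+\varepsilon K)\rho^b.$$
If $K$ is large and $\varepsilon K$ is small, the last term is absorbed, and $\rho^b\le CK^{p-1}r_K^N$.

For $r\ge r_K$ we have $g(r,u)\le(\lambda+1)K^{p-1}$. Thus $M(r)\le CK^{p-1}r^N$, and $|u'|\le CK$ on $[r_K,1]$. It follows that $u\ge K/2$ on a ball whose radius does not depend on $K$. For $K$ large this contradicts (6.4). Fixing such a $K$, we conclude that $u\le K$ for all small $\varepsilon$.

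### Step 3: uniqueness

Inequality (2.4) with $v=\phi_1$ gives $u(0)^k\ge\lambda-\lambda_1$. Step 2 gives $|u'|^{p-1}\le Cr$. Hence there is $r_*>0$, independent of $u$ and of small $\varepsilon$, such that on $B_{r_*}$
$$u\asymp1,\qquad g(r,u)\asymp1,\qquad|u'|\asymp r^{1/(p-1)}.$$

Let $u,v$ be positive solutions. Put $\eta=\log^+(u/v)$ and $Q=(u^k-v^k)(u^p-v^p)^+\ge0$. On $B_{r_*}$ we have $Q\asymp\eta^2$ and
$$D(\nabla\log v,\nabla\eta)\ge c|x|^{(p-2)/(p-1)}|\nabla\eta|^2\ge c|x|^2|\nabla\eta|^2.$$
So (6.2) on $\Omega$ gives
$$c\int_{B_{r_*}}|x|^2|\nabla\eta|^2+\int|x|^\sigma Q\le\varepsilon\int Q.\tag{6.6}$$
Apply Hardy's inequality $\int\psi^2\le4N^{-2}\int|x|^2|\nabla\psi|^2$ to $\psi=\chi\eta$, where $\chi\in C_c^\infty(B_{r_*})$ equals $1$ on $B_{r_*/2}$. Together with (6.6), this yields
$$\int Q\le C\int_{B_{r_*}}|x|^2|\nabla\eta|^2+C\int_{|x|>r_*/2}Q\le C\varepsilon\int Q.$$
For small $\varepsilon$ we obtain $Q=0$, that is, $u\le v$. Exchanging $u$ and $v$ gives $u=v$. ∎
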